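# Entropy computing via integration over invariant measures without contraction

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the dynamical entropy of iterated function systems (IFSs) with place-dependent probabilities whose maps need not contract. For Lipschitz maps and Borel probabilities, the entropy exceeds the integral of the static entropy by at most the information dimension times the positive part of the Lyapunov exponent. For conformal diffeomorphisms this is an equality. We then find the optimal cost of computing the integral for stably mixing IFSs with positive probabilities of smoothness $r$. The cost exponents of deterministic, randomized and quantum algorithms are $D/r$, $2D/(D+2r)$ and $D/(D+r)$, where $D$ is the quantization dimension of the invariant measure. Overlaps of the maps are allowed throughout.

**The dynamical entropy of a contracting random system can be found by averaging a static entropy over a fractal measure. One would like to know when this recipe is correct and how fast it can be carried out. We show that contraction is not needed: the recipe can fail only if nearby trajectories separate exponentially. We also determine the best possible rates of convergence, which are set by a single fractal dimension.**

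## I. Introduction

The Kolmogorov–Sinai (KS) entropy is defined by a limit over exponentially many trajectories. Słomczyński, Kwapień and Życzkowski [1] proposed to compute it, together with its Rényi analogues, as an integral over the invariant measure of an IFS. They assumed that every map is a contraction and that the probabilities are positive and Hölder continuous. They evaluated the integral either by summing over all words of a given length or by averaging along a random orbit. The second method typically needs about $\varepsilon^{-2}$ steps for accuracy $\varepsilon$.

The integral formula goes back to Blackwell [2]. Słomczyński [3] proved it for hyperbolic IFSs and for homogeneous ones, which come from positive linear operators. Werner [4] proved it for systems contracting on average. We show that, on a finite-dimensional space, it holds whenever the Lyapunov exponent is nonpositive, with no continuity or positivity of the probabilities (Theorem 1). For conformal diffeomorphisms we find the exact correction in the remaining case (Theorem 2). These results are related to the invariance principle for smooth random systems [5] and to the entropy–dimension formulae of Ledrappier and Young [6]. With time reversed, the equality in Theorem 2 is a counterpart of the projection entropy formula of Feng and Hu [7].

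On the numerical side, very fast methods exist for analytic contracting systems [8,9]. At finite smoothness there are grid methods with rigorous error bounds [10]. Optimal rates are known for the *linear* problem of integration against a *given* measure. The case of the cube, including quantum algorithms, is treated in [11]. Dereich and Müller-Gronbach [12] showed that for self-similar measures the quantization dimension replaces the dimension of the cube (see also [13]).

The entropy problem is nonlinear, because the measure itself depends on the unknown probabilities. We determine its cost exponents in all three models of computation, without self-similarity, separation or hyperbolicity (Theorem 3). The randomized exponent is always smaller than 2. Under a spectral gap condition, one explicit algorithm attains both classical exponents with no prior knowledge of the measure (Theorem 4).

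The assumptions are collected in Sect. II, and the entropy formula is treated in Sect. III. Sect. IV contains facts on the quantization dimension, which are used in Sect. V to find the cost of computing. Sect. VI gives classical and quantum examples, and Sect. VII lists what remains open.

## II. Iterated function systems and their invariant measures

We consider IFSs $\{F_i,p_i: i=1,\dots,k\}$, $k\ge2$, under the following conditions.

**General Assumption:**

**(1)** $X$ is a compact metric space of finite upper box dimension;

**(2)** the maps $F_i:X\to X$ are Lipschitz, with an arbitrary constant $L$;

**(3)** the functions $p_i:X\to[0,1]$ are Borel, and $\sum_i p_i=1$.

The *hyperbolic* systems of [1] have $L<1$ and positive Hölder probabilities. They satisfy (1) after restriction to the attractor, which is covered by $k^n$ sets of diameter $O(L^n)$.

Put $Uu=\sum_i p_i\,(u\circ F_i)$, and let $V$ be the dual operator on measures. We write $\mu(u)=\int u\,d\mu$. An invariant probability measure $\mu=V\mu$ defines a stationary process. The point $x_0$ has law $\mu$, the symbol $i_n$ is drawn with probabilities $p_i(x_{n-1})$, and $x_n=F_{i_n}(x_{n-1})$. We call $\mu$ ergodic if this process is ergodic, and we set $F_{i_1\dots i_n}=F_{i_n}\circ\dots\circ F_{i_1}$. The letters $C,c$ denote positive constants that may change from line to line.

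To discuss cost we need smoothness and mixing. For $0<r\le1$ let $C^r$ be the space of $r$-Hölder functions, with norm $\|\cdot\|_r$. Thus $\|\cdot\|_1$ is the Lipschitz norm. Whenever $r>1$, we assume that $X$ is a convex body in $\mathbb R^d$. Then $C^r$ consists of functions whose derivatives of order $m=\lceil r\rceil-1$ are $(r-m)$-Hölder. Put $\beta=\min(r,1)$.

Let $\mathcal B(\delta)$ be the set of probability vectors $p'$ with $\max_i\|p'_i-p_i\|_r\le\delta$. Objects belonging to $p'$ carry a prime. Lemma 1 and Sects. V.A–C use two further conditions:

**(4)** $p_i\in C^r$ and $p_i>0$;

**(5)** there are $\delta_0>0$, $C$ and $\theta<1$ such that every $p'\in\mathcal B(\delta_0)$ has an invariant measure $\mu'$ with
$$\|U'^nu-\mu'(u)\|_\infty\le C\theta^n\|u\|_1 \quad\text{for all } n \text{ and all Lipschitz } u.$$

We take $\delta_0$ so small that these $p'_i$ are uniformly positive. An $\alpha$-Hölder function of norm 1 lies within $\rho^\alpha$ of a function with Lipschitz constant $\rho^{\alpha-1}$. Taking $\rho=\theta^n$, we obtain from (5)
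$$\|U'^nu-\mu'(u)\|_\infty\le C\theta^{\alpha n}\|u\|_\alpha,\qquad 0<\alpha\le1. \tag{2.1}$$

Given (4), condition (5) holds for all systems that *contract on average*. This means that for some $\alpha\in(0,\beta]$ and $\theta_0<1$,
$$\sum_i p_i(x)\operatorname{dist}(F_ix,F_iy)^\alpha\le\theta_0\operatorname{dist}(x,y)^\alpha . \tag{2.2}$$
Indeed, (2.2) gives $\|Uu\|_\alpha\le\theta_0\|u\|_\alpha+C\|u\|_\infty$. So $U$ is quasi-compact on $C^\alpha$ by the Ionescu Tulcea–Marinescu theorem [14]. The invariant measure is unique and attractive [15], so the only spectrum of modulus at least 1 is the simple eigenvalue 1. This *spectral gap* persists, with uniform constants, under small perturbations of $p$. For hyperbolic systems one can take $\alpha=\beta$. An example of (5) with no contraction at all is given in Sect. VI.B.

## III. Entropy of IFS

In this section we assume only (1)–(3), and $\mu$ is an ergodic invariant measure. Let $H(n)$ be the Shannon entropy of the word $i_1\dots i_n$. Let $\pi_n(i)$ be the conditional probability of $i_{n+1}=i$ given this word. The KS entropy and the conditional Rényi entropies of [1] are
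$$K_1=\lim_n\frac{H(n)}n,\qquad K_q=\limsup_n\frac1{1-q}\ln \mathbb E\sum_i\pi_n(i)^q\quad(q>0,\ q\ne1).$$
We compare them with the integrals
$$I_1=-\int\sum_i p_i\ln p_i\,d\mu,\qquad I_q=\frac1{1-q}\ln\int\sum_i p_i^q\,d\mu .$$
Given $x_0$, the word has conditional entropy $nI_1$. Hence $H(n)-nI_1$ is the mutual information between $x_0$ and the word. In particular $K_1\ge I_1$.

Let $H_\delta$ be the infimum of the $\mu$-entropies of finite partitions of $X$ into Borel sets of diameter at most $\delta$. The *information dimensions* $\underline D_1$ and $\overline D_1$ are the lower and upper limits of $H_\delta/\ln(1/\delta)$ as $\delta\to0$. They are finite by (1). Since $H_\delta$ is monotone, they can be calculated along any geometric sequence of scales.

Write $\operatorname{lip}F(x)=\lim_{\rho\to0}\operatorname{Lip}(F|_{B(x,\rho)})$. By Kingman's theorem the limit
$$\lambda^+=\lim_n\frac1n\ln^+\operatorname{lip}F_{i_1\dots i_n}(x_0)$$
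exists almost surely and in $L^1$, and is constant. For smooth maps it is the positive part of the largest Lyapunov exponent.

**Theorem 1.** *We have*
$$I_1\le K_1\le I_1+\underline D_1\lambda^+ . \tag{3.1}$$
*The equality $K_q=I_q$ holds either for all $q>0$ or for none. In particular it holds for all $q>0$ if $\lambda^+=0$.*

*Proof.* Fix $\varepsilon_0>0$. Mixing $p$ with the uniform vector and approximating in $L^1(\mu)$, we find a continuous positive probability vector $\tilde p$ with
$$-\int\sum_i p_i\ln\tilde p_i\,d\mu\le I_1+\varepsilon_0 .$$
Let $A=\max_{i,x}\ln(1/\tilde p_i(x))$, and fix $\varepsilon>0$. Choose first $\ell$ and then $\rho$ so that
$$\bigl(\ln^+\operatorname{Lip}(F_{i_1\dots i_\ell}|_{B(x_0,\rho)})-\ell\lambda^+\bigr)^+$$
has mean at most $\varepsilon^2\ell$. Let $n$ be a large multiple of $\ell$. By Markov's inequality, the sum of this quantity over $n/\ell$ consecutive blocks is at most $\varepsilon n$ on an event $\Omega_n$ of probability at least $1-\varepsilon$.

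Put $\delta=e^{-(\lambda^++2\varepsilon)n}$. Take a partition of diameter at most $\delta$ and entropy at most $H_\delta+1$, and mark a point in each cell. Let $y_0$ be the marked point of the cell containing $x_0$, and put $y_j=F_{i_1\dots i_j}(y_0)$.

On $\Omega_n$, induction over the blocks gives $\operatorname{dist}(x_j,y_j)\le e^{-\varepsilon n}<\rho$ at every block boundary. Therefore $\operatorname{dist}(x_j,y_j)\le\max(1,L)^\ell e^{-\varepsilon n}$ for all $j\le n$.

The point $y_j$ is determined by $y_0,i_1,\dots,i_j$. So Gibbs' inequality gives, uniformly in $j<n$,
$$H(i_{j+1}\mid y_0,i_1,\dots,i_j)\le-\mathbb E\ln\tilde p_{i_{j+1}}(y_j)\le I_1+\varepsilon_0+\varepsilon A+o(1).$$
Summing over $j$, we get
$$H(n)\le H_\delta+1+n\bigl(I_1+\varepsilon_0+\varepsilon A+o(1)\bigr).$$
Divide by $n$ and take the lower limit. Letting $\varepsilon\to0$ and then $\varepsilon_0\to0$ proves (3.1).

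Now extend the process to negative times, and put $\pi=\mathbb E[p(x_0)\mid i_0,i_{-1},\dots]$. By stationarity and martingale convergence, $\pi_n$ converges in law to $\pi$. So $K_q$ is obtained from $I_q$ by replacing the law of $p(x_0)$ with that of $\pi$. By the strict Jensen inequality, $K_q=I_q$ exactly when $\pi=p(x_0)$ almost surely. This condition does not involve $q$. ∎

Under (2.2) the same proof works with a fixed point $y_0$, because $\mathbb E\operatorname{dist}(x_j,y_j)^\alpha\le C\theta_0^j$. It then gives the known equality $K_1=I_1$, and hence $K_q=I_q$.

The correction in (3.1) cannot be reduced.

**Theorem 2.** *Let the $F_i$ be continuously differentiable diffeomorphisms of a closed Riemannian manifold, and let $\chi$ be the smallest Lyapunov exponent. Then $K_1\ge I_1+\overline D_1\chi$. If all exponents coincide, as they do on the circle and for conformal maps, then*
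$$K_1=I_1+\underline D_1\lambda^+=I_1+\overline D_1\lambda^+ . \tag{3.2}$$

*Proof.* We may assume $\chi>0$. Fix $0<\varepsilon<\chi/3$. Let $a_b$ be the logarithm of the smallest singular value of the derivative along the $b$-th block of $\ell$ steps. Choose $\ell$ with $\mathbb E|a_1-\ell\chi|\le\varepsilon^2\ell$. For $n$ a multiple of $\ell$, the event
$$\sum_{b\le n/\ell}a_b\ge(\chi-\varepsilon)n \tag{3.3}$$
has probability at least $1-\varepsilon$.

By uniform continuity of the derivatives there is $\rho>0$ with the following property. For $t\le\rho$, the image of $B(x_{(b-1)\ell},t)$ under the $b$-th block contains $B(x_{b\ell},te^{a_b-\varepsilon})$.

Start from the radius $\delta=e^{-(\chi-3\varepsilon)n}$, with $n$ large. On the event (3.3) the successive radii cannot all stay below $\rho$. Thus $x_0$ belongs to the set
$$E=\{x:\ F_{i_1\dots i_j}B(x,\delta)\text{ contains a ball of radius }\rho\text{ for some }j\le n\},$$
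which depends only on the word. The maps are injective, and $X$ contains only boundedly many disjoint balls of radius $\rho$. Hence a $2\delta$-separated subset of $E$ has at most $C_\rho n$ points.

Let $\mathcal R$ be a Voronoi partition of a maximal $\delta$-separated subset of $X$. It has at most $C\delta^{-\dim X}$ cells, each of diameter at most $2\delta$. At most $C'_\rho n$ of them meet $E$. Conditioning also on whether (3.3) holds, we obtain
$$H(\mathcal R(x_0)\mid i_1,\dots,i_n)\le\ln2+\ln(C'_\rho n)+\varepsilon\ln\#\mathcal R\le C\varepsilon n+o(n),$$
with $C$ independent of $\varepsilon$. The mutual information therefore satisfies
$$H(n)-nI_1\ge H_{2\delta}-C\varepsilon n-o(n).$$
Divide by $n$, take the upper limit, and let $\varepsilon\to0$. This proves the inequality. Together with Theorem 1 it gives (3.2). ∎

For conformal diffeomorphisms the integral formula thus holds if and only if the exponent is nonpositive or the information dimension is zero.

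## IV. Quantization dimension of the invariant measure

For a measure $\nu$ of mass at most 1, put
$$e_N(\nu)=\inf_{S\subset X,\ \#S\le N}\int\operatorname{dist}(x,S)^r\,d\nu(x),\qquad D(\nu)=\inf\{D'>0:\ e_N(\nu)=O(N^{-r/D'})\}.$$
The number $D(\nu)$ is the *upper quantization dimension* of order $r$. It does not exceed the upper box dimension of $X$. For a finite sum of measures it is the maximum of their dimensions. We write $D=D(\mu)$.

Kesseböhmer, Niemann and Zhu [16] proved that in $\mathbb R^d$ a positive $D$ equals the upper generalized dimension $D_t$ at $t=D/(D+r)$. It is therefore one of the dimensions studied in [1]. Our proofs do not use this identification.

The first lemma compares the invariant measures of nearby systems.

**Lemma 1.** *Assume (4) and (5). Let $p',p''\in\mathcal B(\delta_0)$ differ by at most $\kappa$ in the supremum norm. For $0\le f\in C^\beta$ and $0<\tau\le1/2$,*
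$$\mu'(f)\le C\tau^{-C\kappa}\bigl(\mu''(f)+\tau\|f\|_\beta\bigr).$$

*Proof.* Since $p'_i\le e^{C\kappa}p''_i$, we have $U'^nf\le e^{C\kappa n}U''^nf$. Choose $n=O(\ln(1/\tau))$ with $\theta^{\beta n}\le\tau$, and apply (2.1) to both sides. ∎

The second lemma shows that a large quantization dimension forces many separated sets of substantial mass.

**Lemma 2.** *Let $0<s<D(\nu)/(D(\nu)+r)$. There are arbitrarily small $\gamma>0$ for which one can find $\eta\in[\gamma^C,\gamma^r]$ and at least $\eta^{-s}$ Borel sets $A$, at mutual distances at least $\gamma$, with $\nu(A)\gamma^r>\eta$.*

*Proof.* We first construct partitions by the ball-growing method of network decomposition [17]. For $l\ge1$ put $\gamma=2^{-l}/(C_0l)$, with $C_0$ large. Let $Y$ be a maximal $\gamma$-separated set, so that $\#Y\le\gamma^{-C}$.

We process $Y$ in rounds. Pick an available point $y$. Take the least $j\ge0$ for which the closed ball $B(y,3\gamma(j+1))$ contains at most twice as many available points as the closed ball $B(y,3\gamma j)$. Then $j\le\log_2\#Y$. The available points of the inner ball form a cluster, and those of the shell are postponed to the next round. Both sets become unavailable in the current round, which ends when no available point is left.

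Each round clusters at least half of its points, so there are $O(l)$ rounds. Clusters of one round are more than $3\gamma$ apart. Attach every point of $X$ to the cluster of a nearest point of $Y$. This gives a partition $\mathcal P_l$ whose cells have diameter at most $(6\log_2\#Y+2)\gamma\le2^{-l}$. Cells of the same round are at least $\gamma$ apart.

Suppose that for all large $l$, every round and every $\eta\le\gamma^r$, fewer than $\eta^{-s}$ cells of that round satisfy $\nu(A)\gamma^r>\eta$. Take $s<s'<D(\nu)/(D(\nu)+r)$. Integration over $\eta$ shows that the sum of $(\nu(A)\gamma^r)^{s'}$ over one round is $O(\gamma^{r(s'-s)})$. Consequently
$$\sum_l\sum_{A\in\mathcal P_l}\bigl(\nu(A)2^{-lr}\bigr)^{s'}<\infty. \tag{4.1}$$

For $\tau\le1$, call $A\in\mathcal P_l$ light if $\nu(A)2^{-lr}\le\tau$. Let $S$ consist of one fixed point and one point from each cell that is not light. By (4.1), $\#S\le C\tau^{-s'}$. If the cell of $x$ is light for the first time at level $l$, then $\operatorname{dist}(x,S)\le C2^{-l}$. Hence
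$$\int\operatorname{dist}(x,S)^r\,d\nu\le C\sum_l\sum_{A\in\mathcal P_l\text{ light}}\nu(A)2^{-lr}\le C\tau^{1-s'} .$$
This implies $D(\nu)/(D(\nu)+r)\le s'$, a contradiction. So the required sets exist for infinitely many $l$. The lower bound on $\eta$ follows from $\eta^{-s}\le\#Y$. ∎

## V. Cost of integration over fractal measures

### A. Optimal exponents

Fix the maps, the vector $p$, and $q>0$. An algorithm must approximate $I_q(p')$ within $\varepsilon$ for every $p'\in\mathcal B(\delta)$. It learns about $p'$ by evaluating it at adaptively chosen points.

A randomized algorithm must succeed with probability at least $3/4$. So must a quantum algorithm, which may in addition query finitely many points in superposition, with values given to any finite precision.

In each model let $\mathcal N(\varepsilon,\delta)$ be the least worst-case number of evaluations. The *cost exponent* at $p$ is
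$$a=\lim_{\delta\to0}\limsup_{\varepsilon\to0}\frac{\ln(1+\mathcal N(\varepsilon,\delta))}{\ln(1/\varepsilon)} .$$

**Theorem 3.** *For every IFS satisfying (1)–(5) and every $q>0$,*
$$a_{\rm det}=\frac Dr,\qquad a_{\rm ran}=\frac{2D}{D+2r},\qquad a_{\rm quant}=\frac D{D+r}. \tag{5.1}$$

By Sect. III these are also the exponents of the entropy $K_q$ if (2.2) holds, or if $\lambda^+=0$ throughout some $\mathcal B(\delta)$. The latter is automatic when $L\le1$.

For the proof put $\varphi(t)=-t\ln t$ if $q=1$, and $\varphi(t)=t^q$ otherwise. Let $u=\sum_i\varphi(p_i)$ and $J(p)=\mu(u)$. On $\mathcal B(\delta_0)$ the numbers $I_q$ and $J$ are bi-Lipschitz functions of one another, so it suffices to treat $J$.

### B. Upper bounds

We use the classical device of separating a computable main part and sampling the remainder, as in [11].

Fix $D'>D$ and a large $N$. Put $\tau=N^{-r/D'}$, and choose $n=O(\ln N)$ with $\theta^{\beta n}\le\tau/N$. Take a set $S$ of at most $N$ points such that
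$$f=\operatorname{dist}(\cdot,S)^r+\tau$$
satisfies $\mu(f)\le C\tau$. Note that $\|f\|_\beta\le C$.

Evaluate the input $p'$ on $S$ and on a net of mesh $n^{-1/\beta}$. The net has $O(n^C)$ points. If $r>1$, also evaluate $p'$ at $y+h(z-y)$ for $y\in S$. Here $h^{r-m}=\tau$, and $z$ runs over a fixed finite subset of $X$ on which polynomials of degree at most $m$ are determined by their values. In all we use $O(N)$ evaluations.

Choose any $\hat p\in\mathcal B(\delta)$ that agrees with these data. Then
$$|p'_i-\hat p_i|\le C\min(f,1/n). \tag{5.2}$$
For $r\le1$ this is Hölder continuity. For $r>1$, the Taylor polynomial of $p'_i-\hat p_i$ at $y\in S$ is $O(h^r)$ at the points $y+h(z-y)$. All its coefficients are therefore $O(h^{r-m})$, and Taylor's theorem gives the bound $Cf$.

Run the chain of $\hat p$ for $2n$ steps from a fixed point, and define
$$Z=u'(x_{2n})\prod_{j=n+1}^{2n}\frac{p'_{i_j}(x_{j-1})}{\hat p_{i_j}(x_{j-1})}-\hat u(x_{2n}),$$
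where $u'=\sum_i\varphi(p'_i)$ and $\hat u=\sum_i\varphi(\hat p_i)$. By (2.1),
$$\hat{\mathbb E}Z=J(p')-J(\hat p)+O(\tau/N).$$
By (5.2),
$$|Z|\le W:=C\sum_{j=n}^{2n}f(x_j).$$
Finally, (2.1) and Lemma 1 give
$$w:=\hat{\mathbb E}W\le Cn\,\tau^{1-C\delta}.$$

The number $J(\hat p)$, the law $\hat{\mathbb P}$ on the finite set of paths, and the function $W$ require no further evaluations. Under the law $(W/w)\hat{\mathbb P}$, the variable $Y=wZ/W$ has mean $\hat{\mathbb E}Z$ and satisfies $|Y|\le w$. One value of $Y$ costs $O(n)$ evaluations.

Apart from the term $O(\tau/N)$, the three errors are as follows.

* The deterministic output $J(\hat p)$ has error at most $w$.
* Adding the average of $N$ independent samples of $Y$ gives error $O(w/\sqrt N)$ with probability at least $3/4$.
* Amplitude estimation [18] finds the mean of a $[0,1]$-valued variable within $O(1/N)$, with probability at least $8/\pi^2$, using $O(N)$ coherent evaluations. Applied to $(1+Y/w)/2$, it gives error $O(w/N)$.

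Each algorithm uses $O(N\ln N)$ evaluations. Letting $\delta\to0$ and $D'\downarrow D$ proves the upper bounds in (5.1).

### C. Lower bounds

We may assume $D>0$. Fix $0<\delta<\delta_0$ and $0<s<D/(D+r)$.

*Step 1: localization.* There is a point $x_*$ such that $D(\mu|_B)=D$ for every ball $B$ centred at $x_*$. Otherwise $X$ would have a finite cover by balls of smaller dimension.

Let $p'\in\mathcal B(\delta')$, let $B$ be such a ball, and let $D'>D(\mu'|_B)$. Apply Lemma 1 with $\tau=N^{-r/D'}$ to $g\operatorname{dist}(\cdot,S)^r$. Here $S$ is a nearly optimal $N$-point set for $\mu'|_B$, and $g$ is a Lipschitz cutoff supported in $B$ and equal to 1 near $x_*$. We obtain $D\le D'/(1-C\delta')$, with $C$ independent of $B$.

We can therefore fix $\delta'<\delta$ so that Lemma 2 applies, with our $s$, to every such measure $\mu'|_B$.

*Step 2: the gradient.* Put $\psi=\sum_{n\ge0}(U^nu-J)$, so that $\psi-U\psi=u-J$. By (2.1) the corresponding series converge uniformly over $\mathcal B(\delta_0)$. Hence $\psi$ depends continuously on the probabilities in the supremum norm. For the same reason $\mu$ depends on them weakly continuously.

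The terms of the series decay exponentially in the supremum norm and grow at most exponentially in $C^\beta$. Interpolation gives $\psi\in C^\alpha$ for some $\alpha\in(0,\beta]$.

For $b\in C^r$ write $p+b=(p_1+b,p_2-b,p_3,\dots,p_k)$. Give the objects belonging to $p+tb$ the subscript $t$. Subtracting the equations for $\psi_t$ and $\psi$ yields
$$(1-U_t)(\psi_t-\psi)=t\,bG-(J_t-J)+O_b(t^2), \tag{5.3}$$
where the remainder is measured in $C^\alpha$ and
$$G=\varphi'(p_1)-\varphi'(p_2)+\psi\circ F_1-\psi\circ F_2 .$$
Integrating (5.3) against $\mu_t$ gives
$$\frac{d}{dt}J(p+tb)\Big|_{t=0}=\mu(bG). \tag{5.4}$$
The same formula holds at every point of $\mathcal B(\delta)$, with its own $\mu$ and $G$.

*Step 3: the gradient can be made nonzero at $x_*$.* Suppose $G(x_*)=0$. Take $b\in C^r$ supported in $B(x_*,\rho)$, with $0\le b\le b(x_*)=1$ and $\operatorname{Lip}b\le C/\rho$. Then $\|bG\|_\infty\le C\rho^\alpha$ and $\|bG\|_\alpha\le C$. By interpolation, $\|bG\|_{\alpha/2}\le C\rho^{\alpha/2}$.

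Apply $U_t^n$ to (5.3), sum over $n$, and use (2.1). This shows that the oscillation of $\psi_t-\psi$ is at most $C|t|\rho^{\alpha/2}+O_b(t^2)$. Therefore
$$G_t(x_*)=t\bigl[\varphi''(p_1(x_*))+\varphi''(p_2(x_*))+O(\rho^{\alpha/2})\bigr]+O_b(t^2).$$
The function $\varphi''$ has a strict constant sign. So this is nonzero if first $\rho$ and then $t\ne0$ are small.

In every case we find $p'\in\mathcal B(\delta')$ whose gradient does not vanish at $x_*$. Changing the sign of $J$ if necessary, we may assume it is positive there. By continuity, the gradient is at least $c$ on some ball $B(x_*,2\rho_0)$, for all probability vectors in a $C^r$-neighbourhood $\mathcal U\subset\mathcal B(\delta)$ of $p'$.

*Step 4: a monotone family.* Apply Lemma 2 to $\mu'|_{B(x_*,\rho_0)}$. We obtain $N\ge\eta^{-s}$ sets $A_1,\dots,A_N$, which we may take inside this ball.

Choose functions $0\le g_j\le1$ that equal 1 on $A_j$ and vanish outside its $\gamma/3$-neighbourhood, with $\|g_j\|_r\le C\gamma^{-r}$ and $\|g_j\|_\beta\le C/\gamma$. For $r\le1$ use a function of the distance to $A_j$, and for $r>1$ a mollified indicator. The supports are disjoint. So for a small constant $c_0$ all the vectors
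$$p^\sigma=p'+c_0\gamma^r\sum_j\sigma_jg_j,\qquad\sigma\in[0,1]^N,$$
lie in $\mathcal U$.

Use Lemma 1 with $\kappa=c_0\gamma^r$ and $\tau=\eta\gamma^2$. Since $\eta\ge\gamma^C$, the factor $\tau^{-C\kappa}$ stays bounded. Moreover, $\tau\|g_j\|_\beta\le C\eta\gamma$ is negligible compared with $\mu'(A_j)>\eta$. Thus $\mu^\sigma(g_j)\ge c\mu'(A_j)$ for small $\gamma$. Now (5.4) gives
$$\frac{\partial J(p^\sigma)}{\partial\sigma_j}\ge c_1\eta\qquad\text{for all }\sigma\text{ and }j, \tag{5.5}$$
with $c_1$ independent of $\gamma$.

*Step 5: counting evaluations.* Restrict to $\sigma\in\{0,1\}^N$. Each evaluation of $p^\sigma$ depends on at most one bit, so we may let the algorithm query bits instead. In the quantum case this changes the count by a factor of at most two.

A deterministic algorithm with at most $N/2$ queries cannot distinguish $\sigma=0$ from the vector whose unqueried bits all equal 1. By (5.5) its error is at least $c_1\eta N/4$.

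For a randomized algorithm with at most $N/2$ queries, take $\sigma$ uniform. Condition on the random seed and the observed bits. The remaining $N'\ge N/2$ bits are uniform. We now use Erdős's argument for the Littlewood–Offord problem [19]. By (5.5), the strings for which $J$ lies in a given half-open interval of length $c_1\eta$ form an antichain. By Sperner's theorem they have probability at most $1/\sqrt{N'}$. So the probability of reaching accuracy $c_1\eta\sqrt N/8$ is at most $(1+\sqrt N/4)\sqrt{2/N}$. This is less than $3/4$ for large $N$.

For a quantum algorithm of accuracy $c_1\eta/3$ we use the adversary method of Ambainis [20]. Defer all measurements, and let $\Psi_\sigma$ be the state on input $\sigma$. Sum $|\langle\Psi_\sigma,\Psi_{\sigma'}\rangle|$ over the $N2^{N-1}$ edges of the cube. Every term starts at 1. By (5.5), neighbouring inputs have disjoint sets of correct answers, so every term ends at most at $\sqrt3/2$.

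One query changes the term of an edge in direction $j$ by at most $\|P_j\Psi_\sigma\|^2+\|P_j\Psi_{\sigma'}\|^2$, where $P_j$ projects onto the query address $j$. It therefore changes the sum by at most $2^N$. Hence at least $cN$ queries are needed.

In summary, for arbitrarily small $\eta$, the three models need at least $c\eta^{-s}$ evaluations to reach the respective accuracies
$$c\eta^{1-s},\qquad c\eta^{1-s/2},\qquad c\eta .$$
Their exponents are thus at least $s/(1-s)$, $2s/(2-s)$ and $s$. Letting $s\uparrow D/(D+r)$ completes the proof of Theorem 3. ∎

### D. An algorithm attaining both classical exponents

The algorithms of Sect. V.B use the centre $p$ and count only evaluations of the probabilities. Both reservations can be removed if $X\subset[0,1)^d$ and $U$ has a spectral gap on $C^r$:
$$\|U^nv-\mu(v)\|_r\le C\theta^n\|v\|_r. \tag{5.6}$$
By Sect. II, this holds for every hyperbolic IFS in $\mathbb R^d$ with $r$-Hölder probabilities, $r\le1$.

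We alternate a few steps of the deterministic algorithm of [1] with a compression $R_\eta$. The compression combines the adaptive subdivision of Birman and Solomyak [21] with the recombination of Litterer and Lyons [22], randomized as in balanced sampling [23].

Let $\nu$ be a finitely supported probability measure. Starting from the unit cube, subdivide a dyadic cube $Q$ of side $|Q|$ whenever $\nu(Q)|Q|^r>\eta$. The final cubes are called cells.

Let $M=\binom{m+d}{d}$, where $m=\lceil r\rceil-1$. While some cell has more than $M$ atoms, do the following.

1. On $M+1$ of its atoms, find a signed measure $\zeta\ne0$ that annihilates all polynomials of degree at most $m$.
2. Find the largest $t_+,t_->0$ for which $\nu+t_+\zeta\ge0$ and $\nu-t_-\zeta\ge0$.
3. Replace $\nu$ by the first of these measures with probability $t_-/(t_++t_-)$, and otherwise by the second.

Each move removes an atom, has mean zero, and preserves the moments of degree at most $m$ in the cell. The result is $R_\eta\nu$. For $r\le1$ this simply moves the mass of each cell to one of its atoms, chosen with probability proportional to its weight.

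The algorithm starts from any point mass $\nu_0$ and computes
$$\nu_j=R_{\eta_j}V^\ell\nu_{j-1},\qquad\eta_j=2^{-j}. \tag{5.7}$$
The integer $\ell$ depends only on $d$, $r$ and the constants in (5.6).

**Theorem 4.** *Assume (5.6), and let $D'>D$. Let $\nu$ be the last measure (5.7) completed within $N$ evaluations of the maps and probabilities. It has $O(N)$ atoms and requires $O(N\ln N)$ operations on real numbers. For every $v\in C^r$,*
$$|\nu(v)-\mu(v)|\le CN^{-r/D'}\|v\|_r\quad\text{for every outcome of the random choices},$$
$$\bigl(\mathbb E|\nu(v)-\mu(v)|^2\bigr)^{1/2}\le CN^{-r/D'-1/2}\|v\|_r .$$

Taking $v=\sum_i\varphi(p_i)$ gives $I_q$ with the first two exponents in (5.1).

*Proof.* Let $\|\cdot\|_*$ be the dual norm of $C^r$. Suppose that the compression of a measure $\nu$ uses $n$ cells. The change in a cell $Q$ has total variation at most $2\nu(Q)$ and annihilates polynomials of degree at most $m$. By Taylor's theorem it changes the integral of $v$ by at most $C_1\eta\|v\|_r$. The changes in different cells are independent and centred. Hence
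$$\|R_\eta\nu-\nu\|_*\le C_1\eta n,\qquad \mathbb E|(R_\eta\nu-\nu)(v)|^2\le C_1^2\eta^2n\|v\|_r^2 . \tag{5.8}$$

Put $s=D'/(D'+r)$. We claim that for $\eta\le1$
$$n\le C\eta^{-s}+C_2\|\nu-\mu\|_*/\eta, \tag{5.9}$$
where $C_2$, like $C_1$, depends only on $d$ and $r$.

Take $D/(D+r)<s'<s$. Choose $S$ with $\#S\le\eta^{-s'}$ and $\mu(\operatorname{dist}(\cdot,S)^r)\le C\eta^{1-s'}$. Subdivided cubes have side greater than $\eta^{1/r}$. So at most $C\,\#S\ln(2/\eta)\le C\eta^{-s}$ of them satisfy $\operatorname{dist}(Q,S)<|Q|$. The number of the others is at most
$$\frac1\eta\sum_{Q:\ |Q|\le\operatorname{dist}(Q,S)}\nu(Q)|Q|^r\le\frac{\nu(\operatorname{dist}(\cdot,S)^r)}{(1-2^{-r})\,\eta}.$$

There is a function $f$ comparable to $\operatorname{dist}(\cdot,S)^r$ with bounded $C^r$ norm, all constants depending only on $d$ and $r$. For $r\le1$ take that function itself. For $r>1$ take $\Delta^r$, where $\Delta$ is the regularized distance [24, Ch. VI, §2]. It is comparable to $\operatorname{dist}(\cdot,S)$, and off $S$ its derivatives of order $j$ are $O(\Delta^{1-j})$. The inequality $\nu(f)\le\mu(f)+\|f\|_r\|\nu-\mu\|_*$ now gives (5.9), since each subdivision creates $2^d$ cubes.

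By (5.6) we can fix $\ell$ so that $\|U^\ell v-\mu(v)\|_r\le\kappa\|v\|_r$ with $(1+C_1C_2)\kappa\le1/4$. Let $E_j=\|\nu_j-\mu\|_*$, and let $n_j$ be the number of cells at stage $j$. From (5.8) and (5.9),
$$E_j\le\kappa E_{j-1}+C_1\eta_jn_j,\qquad n_j\le C\eta_j^{-s}+C_2\kappa E_{j-1}/\eta_j .$$
Thus $E_j\le E_{j-1}/4+C\eta_j^{1-s}$. It follows that $E_j\le C\eta_j^{1-s}$ and $n_j\le C\eta_j^{-s}$ for every outcome.

Let $\Sigma_j$ be the supremum of the root mean square errors of $\nu_j(v)$ over $\|v\|_r\le1$. The second bound in (5.8) gives $\Sigma_j\le\kappa\Sigma_{j-1}+C\eta_j^{1-s/2}$. Hence $\Sigma_j\le C\eta_j^{1-s/2}$.

Stage $j$ handles $O(k^\ell M\eta_j^{-s})$ atoms in a tree of depth $O(j)$. So the first $j$ stages use $O(2^{js})$ evaluations. The last stage completed within the budget therefore has $\eta_j\le CN^{-1/s}$, which gives both error bounds. In the operation count, a stage costs $O(j)$ operations per atom. We stop early if $j$ reaches $\lceil s^{-1}\log_2N\rceil$, since both bounds already hold then. The total is $O(N\ln N)$. ∎

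The recursion (5.7) uses neither $\mu$ nor $D$. The number $D'$ enters only through this optional early stop.

## VI. Dynamical systems and IFS

### A. One-dimensional systems

Take the Cantor maps $x/3$ and $(x+2)/3$ studied in [1], with Lipschitz probabilities near $(1/9,8/9)$. For a self-similar measure with separated pieces and ratios $L_i$, the number $t=D/(D+r)$ solves $\sum_i(p_iL_i^r)^t=1$ [25]. Since $(1/27)^{1/3}+(8/27)^{1/3}=1$, we have $D=1/2$. The optimal exponents are
$$a_{\rm det}=\tfrac12,\qquad a_{\rm ran}=\tfrac25,\qquad a_{\rm quant}=\tfrac13 .$$
By comparison, resolving the whole Cantor set to scale $\varepsilon$ has exponent $\ln2/\ln3\approx0.63$. Averaging along an orbit has exponent 2 whenever its asymptotic variance is nonzero.

For an expanding example let $1<b<2$, and consider $F_1(x)=bx$ and $F_2(x)=bx-1$ on $[0,1/(b-1)]$. On $T=[1/b,1/(b(b-1))]$ choose between the maps with probabilities $w$ and $1-w$, where $0<w<1$. Elsewhere use the only map that keeps the point in the interval. This system has an ergodic absolutely continuous invariant measure [26], so $\underline D_1=1$. Both branches extend to diffeomorphisms of a circle containing the interval. Theorem 2 gives
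$$K_1=-\mu(T)\bigl(w\ln w+(1-w)\ln(1-w)\bigr)+\ln b .$$
The uncorrected integral misses the last term.

### B. Quantum systems

Invertible operators on the state space of a spin $1/2$ act on the Bloch sphere as conformal diffeomorphisms. So (3.2) holds for every Borel rule that selects one of finitely many such operators according to the current state. The rule need not be the Born rule. Unitary operators act isometrically on pure states in any finite dimension. For them $K_q=I_q$ for every rule and every ergodic invariant measure.

Theorem 3 also covers systems of this last kind. Take the six rotations through $\pm\arccos(-3/5)$ about the coordinate axes, with $p_i=1/6$ and $r=1$. Lubotzky, Phillips and Sarnak [27] proved that $U$ has norm $\sqrt5/3$ on $L^2$ modulo constants.

For $p'\in\mathcal B(\delta)$ the corresponding norm is at most $\sqrt5/3+6\delta$, which is less than 1 for small $\delta$. Moreover, $\operatorname{Lip}(U'v)\le\operatorname{Lip}v+6\delta\|v\|_\infty$, so $\operatorname{Lip}(U'^nv)$ grows at most linearly. On the sphere,
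$$\|v\|_\infty\le C\bigl(\rho^{-1}\|v\|_{L^2}+\rho\operatorname{Lip}v\bigr),\qquad0<\rho\le1 .$$
Hence the oscillation of $U'^nv$ decays exponentially, which gives (5). Here $\mu$ is the normalized area and $D=2$. Although no map contracts, the entropy is given by the integral, and its cost exponents are $2$, $1$ and $2/3$.

## VII. Concluding remarks

On a finite-dimensional space, integration over an ergodic invariant measure gives the KS entropy and all the conditional Rényi entropies of any Lipschitz IFS with nonpositive Lyapunov exponent. For conformal diffeomorphisms with positive exponent, the KS entropy contains one more term, the product of dimension and exponent. Under stable exponential mixing, the quantization dimension determines the optimal cost of the integration in each of the three models.

Some questions remain open. When the Lyapunov exponents differ and the largest is positive, we have only bounds for $K_1-I_1$. Theorem 3 determines exponents but not logarithmic factors. We control the number of arithmetic operations only for classical algorithms and only under (5.6). Finally, the second Rényi entropy $\tilde K_q$ of [1], defined through block probabilities, has not been treated here.

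## References

[1] W. Słomczyński, J. Kwapień, K. Życzkowski, *Entropy computing via integration over fractal measures*, arXiv:chao-dyn/9804006.

[2] D. Blackwell, Trans. First Prague Conf. on Information Theory (1957), p. 13.

[3] W. Słomczyński, *Dynamical Entropy, Markov Operators, and Iterated Function Systems* (Jagiellonian University Press, 2003).

[4] I. Werner, *Kolmogorov–Sinai entropy of a generalized Markov shift*, arXiv:math/0502389.

[5] H. Crauel, J. Dynam. Differential Equations **2**, 245 (1990).

[6] F. Ledrappier, L.-S. Young, Ann. of Math. **122**, 540 (1985).

[7] D.-J. Feng, H. Hu, Comm. Pure Appl. Math. **62**, 1435 (2009).

[8] I. Cipriano, N. Jurga, arXiv:1907.03872.

[9] O. F. Bandtlow, J. Slipantschuk, arXiv:2004.03534.

[10] S. Galatolo, M. Monge, I. Nisoli, J. Phys. A **49**, 274001 (2016).

[11] E. Novak, *Quantum complexity of integration*, J. Complexity **17**, 2 (2001).

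[12] S. Dereich, T. Müller-Gronbach, *Quadrature for self-affine distributions on $\mathbb R^d$*, Found. Comput. Math. **15**, 1465 (2015).

[13] J. Creutzig, S. Dereich, T. Müller-Gronbach, K. Ritter, Found. Comput. Math. **9**, 391 (2009).

[14] H. Hennion, L. Hervé, Lecture Notes in Mathematics **1766** (Springer, 2001).

[15] M. F. Barnsley, S. G. Demko, J. H. Elton, J. S. Geronimo, Ann. Inst. H. Poincaré Probab. Statist. **24**, 367 (1988).

[16] M. Kesseböhmer, A. Niemann, S. Zhu, arXiv:2205.15776.

[17] N. Linial, M. Saks, Combinatorica **13**, 441 (1993).

[18] G. Brassard, P. Høyer, M. Mosca, A. Tapp, Contemp. Math. **305**, 53 (2002).

[19] P. Erdős, Bull. Amer. Math. Soc. **51**, 898 (1945).

[20] A. Ambainis, J. Comput. System Sci. **64**, 750 (2002).

[21] M. Sh. Birman, M. Z. Solomyak, Mat. Sb. **73**, 331 (1967).

[22] C. Litterer, T. Lyons, Ann. Appl. Probab. **22**, 1301 (2012).

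[23] J.-C. Deville, Y. Tillé, Biometrika **91**, 893 (2004).

[24] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton, 1970).

[25] S. Graf, H. Luschgy, Lecture Notes in Mathematics **1730** (Springer, 2000).

[26] K. Dajani, M. de Vries, J. Eur. Math. Soc. **9**, 157 (2007).

[27] A. Lubotzky, R. Phillips, P. Sarnak, Comm. Pure Appl. Math. **39**, S149 (1986).
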